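\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\def\id{{\rm id}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\tF{\tilde F}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth Conjugacy of Group Actions with a Dichotomy]
{Smooth Conjugacy and Linearization of Group Actions with a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Sternberg--Chen and Hartman--Grobman theorems to finitely
generated groups of non-commuting diffeomorphisms with a common fixed point.
If the linear part admits a dichotomy, then every formal conjugacy is the
Taylor series of a smooth one, and a finite jet determines the $C^q$ conjugacy
class. This covers uniformly hyperbolic Anosov representations, as well as
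cocompact lattices in representations whose nonzero vectors are all stable or
unstable. For word hyperbolic groups, a spectral bound condition gives every
$C^{1,\alpha}$ action a linearization that is bi-H\"older and differentiable
at the fixed point. For finite families of planar germs with unimodular linear
parts, our conditions are necessary and sufficient.
\end{abstract}

\maketitle

{\footnotesize\sc Keywords:} Group action; dichotomy; Sternberg's theorem;
simultaneous linearization; Anosov representation; lattice.

{\footnotesize\sc MSC (2020):} 37C15; 37C85; 22E40.

\section{Introduction}

Since Poincar\'e one has asked how much of a dynamical system near a fixed
point is determined by its linear part or by its Taylor series. For one real
diffeomorphism with a hyperbolic fixed point there are two classical answers.
The Hartman--Grobman Theorem (\cite{Hart}) provides a topological
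linearization. The theorem of Sternberg (\cite{St}) and Chen (\cite{Chen})
says that formally conjugate $C^\infty$ germs are $C^\infty$ conjugate. The
topological linearization was later made differentiable at the fixed point
(\cite{GHR,ZLZ}). Dragi\v cevi\'c, Zhang and Zhang (\cite{DZZ}) obtained one
that is also H\"older continuous, for nonautonomous equations with a
nonuniform dichotomy. Recent extensions can be found in \cite{BDZ,LXZZ}. All
these results concern a single time variable.

The local linearization problem for group actions asks for one change of
coordinates that serves several maps at once. Bochner (\cite{Bo}) solved it for
compact groups. Guillemin and Sternberg (\cite{GS}) and Kushnirenko
(\cite{Ku}) solved it for analytic actions of semisimple Lie groups. For
commuting families, Sternberg's theorem was extended by Dumortier and Roussarie
(\cite{DR}) to $\R^2$-actions and by Chaperon (\cite{Ch}) to weakly hyperbolic
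$\Z^k\times\R^m$-actions. Cairns and Ghys (\cite{CG}) linearized smooth actions
of $SL(n,\R)$ on $(\R^n,0)$ and analytic actions of $SL(n,\Z)$, $n\ge3$. They
also found a $C^\infty$ action of $SL(3,\Z)$ on $(\R^8,0)$ that is not even
topologically linearizable (see also \cite{Fi}). Their analytic theorem is used
in the rigidity theory of lattices (\cite{KRH}), where analytic actions have
recently been studied further in \cite{RHW}.

For smooth actions of non-commutative discrete groups we know of no published
counterpart of either classical theorem, apart from cases that reduce to a
compact group, a commuting family or a single contraction. The difficulty is
that the conjugacy near a saddle is far from unique, so that a conjugacy built
for one element has no reason to work for another.

In this paper we prove both theorems for such groups. Let a finitely generated
group $\Gamma$ act by germs $F_\gamma$ at $0\in\R^d$, with linear part
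$\pi(\gamma)=DF_\gamma(0)$. Given a second action $\tF$, we solve
\begin{equation}\label{conj}
h\circ F_\gamma=\tF_\gamma\circ h\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
Theorem~\ref{t1} extends the Sternberg--Chen theorem to every $\Gamma$, under a
dichotomy condition on $\pi$ that reduces to hyperbolicity for $\Gamma=\Z$.
Theorem~\ref{t2} extends the differentiable Hartman--Grobman theorem. It
applies, for example, to every $C^{1,\alpha}$ action of a surface group on the
plane whose linear part is cocompact Fuchsian. Theorem~\ref{t3} linearizes
smooth actions of cocompact higher rank lattices, in families of
representations of unbounded dimension. Theorem~\ref{t5} gives a complete
answer for finite families of planar germs with unimodular linear parts. In
higher dimensions a gap remains between our sufficient and our necessary
condition; it is described in Section~5.

Our strategy has a parallel in \cite{DZZ}. There a nonautonomous equation is
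replaced by one map on a Banach space of sequences, in which each time carries
its own norm, and the result is then transferred back. A group has no preferred
time. Instead, each point $y$ selects paths in the Cayley graph along which its
orbit approaches $0$, and each path defines a nonautonomous difference
equation. We lift all these equations to one map on a space of bounded
sections, in which each point carries its own norm. Where no such path exists
we average, as in \cite{Bo} and as in the passage from the time-one map to the
flow in \cite{DZZ}. The fixed point of the lifted map satisfies a single
averaged equation. The main new step is to show that it satisfies all the
equations \eqref{conj}.

Some ideas are borrowed. The use of flatness to absorb exponential growth
is Sternberg's. Condition (D1) below is modelled on stability in invariant
theory (\cite{KN}) and on Chaperon's weak hyperbolicity. Condition (D2), and its
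reduction to finitely many paths, are modelled on the
Bieri--Neumann--Strebel invariants (\cite{BNS,BG}). Coding points by finitely
many expanding or contracting elements goes back to Sullivan (\cite{Su}).

Section~2 introduces the dichotomy and gives examples. Section~3 states the
main theorems and derives them from a lemma, which is proved in Section~4.
Section~5 treats free groups and the sharpness of the hypotheses.

\section{Dichotomies and descent}

Fix a finite generating set $S=S^{-1}$ of $\Gamma$ containing the identity $e$,
and a representation $\pi\colon\Gamma\to GL(d,\R)$. We write $\gamma v$ for
$\pi(\gamma)v$ and $\|\gamma\|$ for $\|\pi(\gamma)\|$, and we put
$K:=\max_{s\in S}\|s\|$. A \emph{path} is a sequence $(\beta_j)$ in $\Gamma$
with $\beta_{j+1}\beta_j^{-1}\in S$. It is a \emph{geodesic} if each of its
finite pieces is a shortest path. Right multiplication preserves paths and
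geodesics. Along a path, $v_j=\beta_jv$ solves the nonautonomous equation
\begin{equation}\label{lin}
v_{j+1}=A_jv_j,\qquad A_j:=\pi(\beta_{j+1}\beta_j^{-1}).
\end{equation}
We say that $\pi$ admits a \emph{dichotomy} if
\begin{description}
\item[(D1)] for each $v\neq0$, either $\inf_\gamma|\gamma v|=0$, or the set
$\{\gamma:|\gamma v|\le R\}$ is finite for every $R$;
\item[(D2)] there is $L\ge1$ such that, for every $v$, any
$\gamma,\gamma'\in\Gamma$ are joined by a path along which
$|\beta_jv|\le L\max\{|\gamma v|,|\gamma'v|\}$.
\end{description}
Put
\[
m(v):=\inf_{\gamma\in\Gamma}|\gamma v|,\qquad
\mu(v):=m(v)/|v|\quad(v\ne0),\qquad \cN:=\{v:m(v)=0\}.
\]
The function $m$ is $\Gamma$-invariant, and $\mu$ is homogeneous of degree $0$
with values in $[0,1]$.

\begin{lemma}\label{l1}
If $\pi$ admits a dichotomy, then $m$ is continuous. Moreover, for every
compact $Q\subset\R^d\setminus\cN$ and every $R$, only finitely many $\gamma$
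satisfy $|\gamma v|\le R$ for some $v\in Q$.
\end{lemma}

{\it Proof.} Let $v\notin\cN$ and $R\ge|v|+1$. By (D1) the set
$\Lambda:=\{\gamma:|\gamma v|\le LR+1\}$ is finite. Let $w$ be so close to $v$
that $|\gamma w-\gamma v|\le1$ for all $\gamma\in S\Lambda$. If
$|\gamma w|\le R$, then (D2) gives a path from $e$ to $\gamma$ with
$|\beta_jw|\le LR$. If $\beta_j\in\Lambda$, then $\beta_{j+1}\in S\Lambda$ and
$|\beta_{j+1}v|\le LR+1$, so that $\beta_{j+1}\in\Lambda$. Hence
$\gamma\in\Lambda$. This proves the second assertion, and shows that
$m(w)=\min_{\gamma\in\Lambda}|\gamma w|$ near $v$. At points of $\cN$ the
function $m$ is continuous because it is nonnegative and upper semicontinuous.
\qquad$\Box$

For $\ell>1$ and $v\ne0$ let
\[
\omega_\ell(\beta,v):=\|\beta^{-1}\|\,\big(|\beta v|/|v|\big)^\ell .
\]
A \emph{descent of order $\ell$} consists of closed cones $C_1,\dots,C_n$ with
union $\cN$ and of elements $\gamma_1,\dots,\gamma_n$ such that
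\begin{description}
\item[(P)] whenever $0\ne v\in C_i$, $s\in S$ and $sv\in C_j$, some path
$(\beta_l)$ from $\gamma_i$ to $\gamma_js$ satisfies
$\sum_l\omega_\ell(\beta_l,v)<1/4$.
\end{description}

\begin{lemma}\label{l2}
If $\pi$ admits a dichotomy, then it has a descent of some order.
\end{lemma}

{\it Proof.} Let $\epsilon:=1/(4LK)$. The unit vectors of $\cN$ form a compact
set, which is covered by the open sets $\{v:|\gamma v|<\epsilon|v|\}$. Let
$\gamma_1,\dots,\gamma_n$ give a finite subcover and put
$C_i:=\{v\in\cN:|\gamma_iv|\le\epsilon|v|\}$. If $0\ne v\in C_i$ and
$sv\in C_j$, then (D2) joins $\gamma_i$ to $\gamma_js$ by a path with
$|\beta_lv|\le LK\epsilon|v|<|v|/2$. The inequality $|\beta_lv|<|v|/2$ is an
open condition on $v$, so by compactness finitely many paths serve for all
$v,i,j,s$. Then (P) holds for all large $\ell$. \qquad$\Box$

Our first class of examples is defined by two conditions on \eqref{lin}. The
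first is familiar from the work of Sacker and Sell (\cite{SS}) and Ma\~n\'e
(\cite{Ma}). The second is a spectral bound condition, with $0<\alpha\le1$.
\begin{description}
\item[(G)] Equation \eqref{lin} has no nonzero bounded solution along any
bi-infinite geodesic.
\item[(SB)] $\omega_{1+\alpha}(\beta_j,v)\to0$ as $j\to\infty$, uniformly over
all geodesic rays $(\beta_j)_{j\ge0}$ with $\beta_0=e$ and all $v\ne0$ with
$\sup_j|\beta_jv|<\infty$.
\end{description}

\begin{proposition}\label{p1}
Condition {\rm(G)} is open in $\pi$ and implies that $\pi$ admits a dichotomy.
If in addition $\Gamma$ is word hyperbolic and {\rm(SB)} holds, then $\pi$ has
a descent of order $1+\alpha$.
\end{proposition}

{\it Proof.} There is $T$ such that
\begin{equation}\label{T}
\max_{|j|\le T}|\beta_jv|>2|\beta_0v|
\end{equation}
for every geodesic $(\beta_j)_{|j|\le T}$ and every $v\ne0$. Otherwise we
normalize $\beta_0=e$, $|v|=1$, and a diagonal argument contradicts (G).
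Conversely, \eqref{T} implies (G), and it is an open condition on $\pi$.

By \eqref{T}, the maximum of $|\beta_jv|$ on a finite geodesic is attained
within $T$ steps of an endpoint. Hence every geodesic satisfies the inequality
in (D2) with $L=K^T$. Suppose that $\{\gamma:|\gamma v|\le R\}$ is infinite.
The geodesics from $e$ to its elements accumulate on a ray along which
$|\beta_jv|$ is bounded. Along any such ray, \eqref{T} shows that
$a:=\limsup_j|\beta_jv|$ satisfies $a\ge2a$. Thus
\begin{equation}\label{ray}
|\beta_jv|\to0,\qquad\text{and consequently}\quad|\beta_jv|\le L|v| .
\end{equation}
This proves (D1).

For the last assertion fix a large integer $t$. For $\gamma$ of word length
$t$, let $C_\gamma$ be the set of vectors that are bounded along some geodesic
ray with $\beta_0=e$ and $\beta_t=\gamma$. These cones have union $\cN$, and
they are closed by \eqref{ray}. Let $0\ne v\in C_\gamma$ and
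$sv\in C_{\gamma'}$, with rays $(\beta_j)$ and $(\beta_j')$. On a geodesic from
$\beta_j$ to $\beta_j's$, the quantity $|\beta v|$ tends to $0$ uniformly as
$j\to\infty$. These geodesics therefore leave every finite set. By
hyperbolicity of $\Gamma$ the rays $(\beta_j)$ and $(\beta_j's)$ are
asymptotic, and so $\gamma$ and $\gamma's$ are joined by a path of at most
$\Delta$ steps, where $\Delta$ depends only on $(\Gamma,S)$. For this path the
sum in (P) is at most
$(\Delta+1)K^{(2+\alpha)\Delta}\,\omega_{1+\alpha}(\gamma,v)$. By (SB) this is
less than $1/4$ when $t$ is large. \qquad$\Box$

\medskip
\noindent{\bf Example 1.} Let $\pi$ map $\Gamma$ into $SL(2,\R)$ or
$SL(2,\C)$, acting on $\R^2$ or $\C^2$. Suppose that $\pi$ is convex cocompact,
that is, $\gamma\mapsto\gamma^{-1}o$ is a quasi-isometric embedding into the
hyperbolic plane or space with base point $o$. Then $\Gamma$ is word
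hyperbolic. The number $2\ln\|\gamma^{\pm1}\|$ is the distance from $o$ to
$\gamma^{-1}o$, and $2\ln(|\gamma v|/|v|)$ is the value at $\gamma^{-1}o$ of
the Busemann function centred at $[v]$. Geodesics of $\Gamma$ stay within a
uniform distance of hyperbolic geodesics. A Busemann function is bounded above
along a hyperbolic ray only if the ray ends at its centre, and then it
decreases at unit speed. Hence (G) holds, and
$\omega_{1+\alpha}(\beta_j,v)\le C\|\beta_j\|^{-\alpha}$ along the rays in
(SB). So (SB) holds for every $\alpha$.

\medskip
\noindent{\bf Example 2.} Let $d=2p$, and suppose that the $p$-th singular
value of $\pi(\gamma)$ grows exponentially with the word length. Applying this
to $\gamma^{-1}$, we see that the $(p+1)$-st one decays exponentially. The
singular value criterion for domination (\cite{BoG,BPS}) then gives \eqref{lin}
an exponential dichotomy along each bi-infinite geodesic, so (G) holds. These
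are the uniformly hyperbolic Anosov representations. They include all maximal
representations of surface groups in $Sp(2p,\R)$ (\cite{BILW}).

\begin{proposition}\label{p2}
Let $G$ be a connected semisimple Lie group with finite centre, let $\Gamma$ be
a cocompact lattice, and let $\pi$ be a representation of $G$ on $\R^d$.
Suppose that
\begin{equation}\label{git}
\text{for each $v\ne0$, either $0\in\overline{Gv}$ or the map $g\mapsto gv$ is
proper.}
\end{equation}
Then $\pi|_\Gamma$ admits a dichotomy.
\end{proposition}

{\it Proof.} Let $G=K_G\exp\mathfrak p$ be a Cartan decomposition, and write
$G=Q\Gamma$ with $Q\supset K_G$ compact. Then (D1) follows from \eqref{git}.
For (D2) it suffices to join $e$ to $\gamma=k\exp X$. Choose the inner product
so that $K_G$ acts orthogonally and $\mathfrak p$ symmetrically. The function
$t\mapsto|\exp(tX)v|^2$ is a positive combination of exponentials, hence
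convex. Thus $|\exp(tX)v|\le\max\{|v|,|\gamma v|\}$ on $[0,1]$. Subdivide
$[0,1]$ by points $t_j$ with $(t_{j+1}-t_j)|X|\le1$, and write
$\exp(t_jX)\in Q\beta_j$ with first term $e$ and last term $\gamma$. The
elements $\beta_{j+1}\beta_j^{-1}$ lie in a fixed finite set. Writing them as
words in $S$ gives the required path. \qquad$\Box$

The same convexity argument gives (D2) for $\Z^k$ acting by commuting
semisimple matrices. There (D1) is Chaperon's weak hyperbolicity.

\section{Smooth conjugacy and differentiable linearization}

An \emph{action of class $C^r$} is a homomorphism $\gamma\mapsto F_\gamma$ from
$\Gamma$ to the group of germs at $0$ of $C^r$ diffeomorphisms of $\R^d$ fixing
$0$. A map $h$ \emph{conjugates} $F$ to $\tF$ if \eqref{conj} holds as an
identity of germs. It suffices to check this for $\gamma\in S$.

\begin{theorem}\label{t1}
Let $F$ and $\tF$ be actions of a finitely generated group, and suppose that
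the linear part $\pi$ of $F$ admits a dichotomy.
\begin{itemize}
\item[{\bf(A1)}] If $F$ and $\tF$ are $C^\infty$, then every invertible formal
power series that conjugates their Taylor series is the Taylor series of a
$C^\infty$ diffeomorphism germ conjugating $F$ to $\tF$.
\item[{\bf(A2)}] For each $q\ge1$ there is $N$, depending only on $q$ and
$\pi$, with the following property. If $F$ and $\tF$ are $C^N$ and have the
same $N$-jets at $0$, then they are conjugate by a $C^q$ diffeomorphism germ
tangent to the identity.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $\Gamma$ be word hyperbolic and let $\pi$ satisfy {\rm(G)} and {\rm(SB)}.
Then every $C^{1,\alpha}$ action with linear part $\pi$ is conjugate to $\pi$
by a homeomorphism germ $h$ such that
\begin{itemize}
\item[{\bf(B1)}] $h(y)=y+O(|y|^{1+\alpha})$ and
$h^{-1}(y)=y+O(|y|^{1+\alpha})$;
\item[{\bf(B2)}] $h$ and $h^{-1}$ are H\"older continuous near $0$.
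\end{itemize}
\end{theorem}

Before the proofs we compare these statements with earlier ones. For
$\Gamma=\Z$, (A1) is the Sternberg--Chen theorem. For $\Gamma=\Z^k$ with
semisimple linear part it is contained in \cite{Ch}. Neither theorem above
assumes that $\Gamma$ is abelian or finitely presented, or that it contains a
contraction. Theorem~\ref{t2} has the form of conclusion obtained in \cite{DZZ}
and needs no hypothesis on the jets. Its condition (SB) is, however, more
restrictive for $\Gamma=\Z$ than the condition used there.

We fix representatives of the germs and write $B_r:=\{|y|\le r\}$. Each
argument below involves a finite set of group elements, chosen before $r$. We
always take $r$ so small that, on all the balls that occur, these elements are
defined, satisfy the group law, and have Lipschitz constants at most
$2\|\gamma\|$. Given a descent, we put
\[
\theta:=4^{-1/(\ell-1)},\qquad
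K_1:=2\max\{1,\|\gamma_i\|,\|\gamma_i^{-1}\|:1\le i\le n\}.
\]
Both theorems follow from the next lemma, whose proof is postponed to
Section~4.

\begin{lemma}\label{key}
Let $\pi$ admit a dichotomy and a descent of order $\ell$. Let $F$ and $\tF$ be
actions with linear part $\pi$ such that one of the following holds:
\begin{description}
\item[(S)] $F$ and $\tF$ are $C^N$ with the same $N$-jets, where
$N\ge\max\{\ell,3\}$;
\item[(H)] $\ell=1+\alpha$, the action $F$ is $C^{1,\alpha}$, and $\tF=\pi$.
\end{description}
Then there are constants $r,M_0>0$ and $c>c_0>0$, a smooth partition of unity
$\chi_0,\dots,\chi_n$ on $\R^d\setminus\{0\}$ that is homogeneous of degree
$0$, and a map $g$ on $B_r$, with the following properties.
\begin{itemize}
\item[(i)] $\chi_0=0$ where $\mu\le c$. For $i\ge1$ and
$y\in B_r\cap{\rm supp}\,\chi_i$,
\begin{equation}\label{des}
|F_{\gamma_i}(y)|\le\theta|y|,\qquad
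\|\gamma_i^{-1}\|\,|F_{\gamma_i}(y)|^\ell\le\tfrac14|y|^\ell .
\end{equation}
\item[(ii)] In case {\rm(S)}, $|D^j(g-\id)(y)|\le C|y|^{N-j}$ for
$j\le N-2$. In case {\rm(H)}, $|D^j(g-\id)(y)|\le C|y|^{\ell-j}$ for $j\le1$.
\item[(iii)] Let
\begin{equation}\label{op}
\cT h:=\chi_0\,g+\sum_{i=1}^n\chi_i\cdot
\big(\tF_{\gamma_i^{-1}}\circ h\circ F_{\gamma_i}\big).
\end{equation}
The iterates $h_k:=\cT^kg$ satisfy $|h_k(y)-y|\le2M_0|y|^\ell$ on $B_r$. They
converge uniformly to a map $h$ that conjugates $F$ to $\tF$ and equals $g$
where $\mu\ge c_0$.
\end{itemize}
If {\rm(S)} holds for every $N$, then these objects can be chosen independently
of $N$, apart from the constant $C$ in {\rm(ii)}.
\end{lemma}

{\it Proof of Theorem \ref{t1}.} Take the descent given by Lemma~\ref{l2}.
Given $q$, choose $N\ge\max\{\ell,q+3\}$ such that
\begin{equation}\label{N}
K_1^{q+2}\theta^{N-q-1}\le1/2 .
\end{equation}
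Suppose that (S) holds and let $u_k:=h_k-\id$. Put
\[
e_i:=\tF_{\gamma_i^{-1}}\circ F_{\gamma_i}-\id,\qquad
R_i(y,w):=\tF_{\gamma_i^{-1}}(F_{\gamma_i}(y)+w)
-\tF_{\gamma_i^{-1}}(F_{\gamma_i}(y)).
\]
Then \eqref{op} becomes
\begin{equation}\label{rec}
u_{k+1}(y)=\chi_0(y)u_0(y)+\sum_{i\ge1}\chi_i(y)
\big\{e_i(y)+R_i\big(y,u_k(F_{\gamma_i}(y))\big)\big\}.
\end{equation}
We claim that, on $B_r\setminus\{0\}$,
\begin{equation}\label{der}
\sup_k|D^ju_k(y)|\le C_j|y|^{N-j},\qquad0\le j\le q+1 .
\end{equation}
Assume this for all orders less than $j$, and differentiate \eqref{rec} $j$
times. We have $D^a\chi_i=O(|y|^{-a})$ and $D^ae_i=O(|y|^{N-a})$. Also
$\partial_y^aR_i(y,w)=O(|w|)$, because $R_i(y,0)=0$. By (ii) and the induction
hypothesis, all terms that do not contain $D^ju_k$ are therefore
$O(|y|^{N-j})$, uniformly in $k$. Hence
\[
|D^ju_{k+1}(y)|\le K_1^{j+1}\max_{i:\,\chi_i(y)\ne0}
|D^ju_k(F_{\gamma_i}(y))|+C|y|^{N-j}.
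\]
By \eqref{des} and \eqref{N}, the numbers
$a_k:=\sup_y|D^ju_k(y)|/|y|^{N-j}$ satisfy $a_{k+1}\le a_k/2+C$. Since
$a_0<\infty$ by (ii), this proves \eqref{der}.

By the Arzel\`a--Ascoli theorem, $h-\id$ is $C^q$ away from $0$ and satisfies
\eqref{der} for $j\le q$. It is therefore $C^q$ at $0$ as well, with zero
$q$-jet. This proves (A2).

For (A1), Borel's theorem realizes the given series as a smooth germ $b$. The
actions $F$ and $b^{-1}\tF b$ satisfy (S) for every $N$. The above estimates
then apply to one and the same map $h$ for every $q$. So $h$ is $C^\infty$ and
$h-\id$ is flat at $0$, and $b\circ h$ is the required conjugacy. \qquad$\Box$

\medskip
{\it Proof of Theorem \ref{t2}.} By Proposition~\ref{p1}, Lemma~\ref{key}
applies in case (H). Let $u:=h-\id=O(|y|^\ell)$. Choose $0<\epsilon\le1/4$ such
that $\mu(y)>c$ and $|y'-y|\le2\epsilon|y|$ imply $\mu(y')\ge c_0$. Choose
$r'<1$ so small that, on $B_{2K_1r'}$,
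\[
|u(z)|\le\epsilon|z|/4,\qquad\|Dg-I\|\le1/2,\qquad
h\circ F_{\gamma_i}=\pi(\gamma_i)\circ h .
\]
For $y,y'\in B_{r'}$ with $y\ne0$, let $d^-$ be the smaller and $d^+$ the
larger of $|y-y'|$ and $|h(y)-h(y')|$. We shall prove that
\begin{equation}\label{hol}
d^+\le C(d^-)^\kappa,\qquad\kappa:=\ln2/(3\ln K_1).
\end{equation}
Note first that
\begin{equation}\label{pm}
d^+-d^-\le|u(y)-u(y')|\le\tfrac\epsilon4\,(2|y|+d^+).
\end{equation}
Let $\tau:=d^-/|y|$. If $\tau>\epsilon$, then \eqref{pm} gives $d^+\le2d^-$.
Otherwise let $k\ge0$ be the largest integer with $K_1^{3k}\tau\le\epsilon$, or
an arbitrarily large integer if $\tau=0$.

Put $y_0:=y$ and $y_0':=y'$. As long as $j<k$ and $\mu(y_j)\le c$, choose
$i_j\ge1$ with $\chi_{i_j}(y_j)\ne0$, and apply $F_{\gamma_{i_j}}$ to $y_j$ and
$y_j'$ to obtain $y_{j+1}$ and $y'_{j+1}$. Define $d_j^\pm$ from this pair as
above. By induction on $j$,
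\[
d_j^-\le K_1^j\tau|y|\le K_1^{2j}\tau|y_j|\le\epsilon|y_j|,\qquad
d_j^+\le2\epsilon|y_j| .
\]
The second bound follows from the first and from \eqref{pm} for the pair
$y_j,y_j'$. It also keeps $y'_{j+1}$ in $B_{2K_1r'}$, so the induction can
continue. Applying the inverse maps, we get $d^+\le\Pi_jd_j^+$, where
$\Pi_j:=\prod_{l<j}2\|\gamma_{i_l}^{-1}\|$. By \eqref{des},
\[
\Pi_j\le K_1^j,\qquad\Pi_j|y_j|^\ell\le2^{-j}|y|^\ell .
\]
If the construction stops because $\mu(y_j)>c$, then $h=g$ on the segment
$[y_j,y_j']$, and so $d_j^+\le2d_j^-$. If it stops at $j=k$, then
$d_k^+\le d_k^-+C|y_k|^\ell$. In both cases
\[
d^+\le\big(2K_1^{2k}\tau+C2^{-k}\big)|y| .
\]
By the choice of $k$ this yields $d^+\le C\tau^\kappa|y|$, and \eqref{hol}
follows.

Thus $h$ is injective near $0$, and by invariance of domain it is a
homeomorphism germ. Inequality \eqref{hol} is (B2), and (B1) follows from the
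bound on $u$. \qquad$\Box$

\medskip
An important special case of Theorem~\ref{t1} is that of higher rank lattices,
for which the formal hypothesis is automatic.

\begin{theorem}\label{t3}
Let $G$ be a connected semisimple Lie group with finite centre, without compact
factors and of real rank at least $2$. Let $\Gamma$ be an irreducible cocompact
lattice, and let $\pi$ be a representation of $G$ satisfying \eqref{git}. Then
every $C^\infty$ action of $\Gamma$ with linear part $\pi|_\Gamma$ is
$C^\infty$ conjugate to its linear part.
\end{theorem}

{\it Proof.} By Margulis' theorem (\cite[Chapter IX]{Mar}), $H^1(\Gamma,W)=0$
for every finite-dimensional real representation $W$. Formal linearization now
follows as in \cite{CG}. Suppose that
$F_\gamma=\pi(\gamma)\circ(\id+c_\gamma)+O(|y|^{q+1})$, with $c_\gamma$
homogeneous of degree $q\ge2$. Then $c$ is a cocycle, so
$c_\gamma=P-\pi(\gamma)^{-1}\circ P\circ\pi(\gamma)$ for a homogeneous
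polynomial map $P$ of degree $q$. Conjugation by $\id+P$ removes $c$. Induction
on $q$ gives a formal linearization, and Proposition~\ref{p2} and (A1) complete
the proof. \qquad$\Box$

\medskip
Condition \eqref{git} holds for $SL(n,\R)$ and $SL(n,\C)$ acting on $n\times k$
matrices, for every $k$. Indeed, a matrix of rank $n$ has a proper orbit map,
and the columns of any other matrix lie in a hyperplane, which can be
contracted. The condition also holds for $SL(2p+1,\R)$ on
$\bigwedge^2\R^{2p+1}$, where each bivector is supported in a hyperplane, and
for $Sp(2p,\R)$ on $\R^{2p}$. It fails for the adjoint representation, which is
the linear part of the counterexample in \cite{CG}.

\section{Proof of Lemma \ref{key}}

The function $\mu$ is uniformly continuous on the unit sphere by
Lemma~\ref{l1}. Hence, for each fixed $\gamma$,
\begin{equation}\label{mu}
\mu(F_\gamma(y))=\mu(\gamma y)+o(1)=\mu(y)\,\frac{|y|}{|\gamma y|}+o(1)
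\qquad\text{as }y\to0 .
\end{equation}

{\it Step 1: descent for the nonlinear action.} The inequality in (P) is an
open condition on $v$. By compactness, a finite set $\mathcal P$ of paths
serves in (P). Since $\|\beta^{-1}\|\ge|v|/|\beta v|$, condition (P) also gives
$|\beta_lv|<\theta|v|$. Let
\[
U_i:=\{y:{\rm dist}(y,C_i)<\delta|y|\}.
\]
We claim that the following holds for small $\delta$ and $r$. If
$y\in U_i\cap B_r$, $s\in S$ and $F_s(y)\in U_j$, then some path of
$\mathcal P$ from $\gamma_i$ to $\gamma_js$ satisfies
\begin{equation}\label{P'}
\sum_l\|\beta_l^{-1}\|\,|F_{\beta_l}(y)|^\ell\le\tfrac14|y|^\ell,\qquad
|F_{\beta_l}(y)|\le\theta|y| .
\end{equation}
Otherwise there are counterexamples with $\delta\to0$ and $y\to0$. Passing to a
subsequence, we may assume that $i,j,s$ are fixed and that $y/|y|\to v$. Then
$v\in C_i$, $sv\in C_j$, and $F_\beta(y)/|y|\to\beta v$ for each $\beta$. The
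path given by (P) for $v$ satisfies \eqref{P'} eventually, a contradiction.

The function $\mu$ has a positive lower bound outside $\bigcup_iU_i$. So for
small $c>0$ the open cones $\{\mu>c\},U_1,\dots,U_n$ cover
$\R^d\setminus\{0\}$. Let $\chi_0,\dots,\chi_n$ be a subordinate smooth
partition of unity, homogeneous of degree $0$. Taking $s=e$ and $j=i$ in
\eqref{P'}, we obtain (i).

Put $c_0:=c/(2K)$. By \eqref{mu}, for small $y\neq0$ and $s\in S$,
\begin{align}
\max\{\mu(y),\mu(F_s(y))\}>c\ &\Longrightarrow\
\min\{\mu(y),\mu(F_s(y))\}\ge c_0,\label{a}\\
y\in U_i\ \text{ and }\ \mu(y)\ge c_0\ &\Longrightarrow\
\mu(F_{\gamma_i}(y))\ge c_0 .\label{b}
\end{align}
For \eqref{b} we have used that $|\gamma_iy|\le(\theta+o(1))|y|$ and
$\theta<1$.

\medskip
{\it Step 2: averaging away from $\cN$.} Let
$\Sigma:=S\cup\{\gamma_1,\dots,\gamma_n\}$. We construct $g$ satisfying (ii)
and
\begin{equation}\label{g}
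g(F_\sigma(y))=\tF_\sigma(g(y))\qquad
\text{for $\sigma\in\Sigma$ and small $y$ with $\mu(y)\ge c_0$.}
\end{equation}
Put $c_1:=c_0/(2\max_{\sigma\in\Sigma}\|\sigma\|)$ and
$\Omega:=\{\mu>c_1/2\}$. For $y$ and $\sigma$ as in \eqref{g}, both
$\mu(\sigma y)$ and $\mu(F_\sigma(y))$ are at least $c_1$. Let
\[
\Lambda:=\{\gamma:\mu(\gamma v)\ge1/4\text{ for some }v\in\Omega\}.
\]
The inequality $\mu(\gamma v)\ge1/4$ implies $|\gamma v|\le4m(v)\le4|v|$, so
$\Lambda$ is finite by Lemma~\ref{l1}.

Take a smooth function $\psi\ge0$, homogeneous of degree $0$, that vanishes
where $\mu\le1/2$ and equals $1$ where $\mu\ge3/4$. Each $y\in\Omega$ has a
translate with $\mu(\gamma y)=1$, and this $\gamma$ lies in $\Lambda$. By
\eqref{mu}, $\sum_{\gamma\in\Lambda}\psi(F_\gamma(y))\ge1$ for small
$y\in\Omega$. For such $y$ and small $z$ define
\[
\Phi(y,z):=\frac{\sum_{\gamma\in\Lambda}\psi(F_\gamma(y))\,
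D\tF_\gamma(z)^{-1}\big(\tF_\gamma(z)-F_\gamma(y)\big)}
{\sum_{\gamma\in\Lambda}\psi(F_\gamma(y))}.
\]
In both cases (S) and (H),
\[
\partial_z\Phi=I+O(|y|+|z|),\qquad\Phi(y,y)=O(|y|^\ell).
\]
So $z\mapsto z-\Phi(y,z)$ is a contraction of a fixed small ball. The equation
$\Phi(y,z)=0$ thus has exactly one solution $z(y)$ in this ball, and
$z(y)=y+O(|y|^\ell)$.

Let $y$ and $\sigma$ be as in \eqref{g}. Suppose that
$\gamma\in\Lambda\cup\Lambda\sigma$ and $\psi(F_\gamma(y))\ne0$. Then
$\mu(\gamma y)\ge1/4$ by \eqref{mu}. Since $y$ and $\sigma y$ belong to
$\Omega$, it follows that $\gamma\in\Lambda$ and
$\gamma\sigma^{-1}\in\Lambda$. Thus sums over $\Lambda$ and over
$\Lambda\sigma$ have the same nonzero terms. By the chain rule,
\[
D\tF_\gamma(\tF_\sigma(z))^{-1}=D\tF_\sigma(z)\,D\tF_{\gamma\sigma}(z)^{-1}.
\]
Therefore $\Phi(F_\sigma(y),\tF_\sigma(z))=D\tF_\sigma(z)\,\Phi(y,z)$, and
uniqueness gives $z(F_\sigma(y))=\tF_\sigma(z(y))$.

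Take a smooth function $\psi_1$, homogeneous of degree $0$, that is supported
in $\Omega$ and equals $1$ where $\mu\ge c_1$. Then
$g(y):=y+\psi_1(y)(z(y)-y)$ satisfies \eqref{g}.

It remains to check (ii). In case (H), $z(y)-y$ is an average of the maps
$\gamma^{-1}F_\gamma(y)-y$, with weights whose derivatives are $O(|y|^{-1})$.
This gives (ii). In case (S), consider the rescaled maps
$\Phi_t(\eta,\zeta):=t^{-1}\Phi(t\eta,t\zeta)$ for $\eta\in\Omega$,
$1/2<|\eta|<2$ and bounded $\zeta$. They are bounded in $C^{N-1}$ uniformly in
$t$. The map $\eta\mapsto\Phi_t(\eta,\eta)$ is $O(t^{N-1})$ in $C^{N-1}$,
because the $N$-jets agree. We can write
\[
\Phi_t(\eta,\eta+w)=\Phi_t(\eta,\eta)+E_t(\eta,w)\,w,
\]
where the matrix $E_t$ is close to $I$ and bounded in $C^{N-2}$. By the
implicit function theorem, $w(\eta):=t^{-1}z(t\eta)-\eta$ is bounded in
$C^{N-1}$. Hence $w=-E_t(\eta,w)^{-1}\Phi_t(\eta,\eta)$ is $O(t^{N-1})$ in
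$C^{N-2}$. Undoing the rescaling gives (ii). Only the constants in this
estimate depend on $N$.

\medskip
{\it Step 3: the lifted map.} To each $y\ne0$ we assign the norm
$\|\xi\|_y:=|y|^{-\ell}|\xi|$. Let $Y_\infty$ be the Banach space of continuous
maps $u\colon B_r\setminus\{0\}\to\R^d$ with
\[
\|u\|:=\sup_y\|u(y)\|_y<\infty ,
\]
extended by $u(0)=0$. Choose $M_0$, independent of $r$ for small $r$, that
bounds the norms of $g-\id$ and of all the maps
$\tF_{\gamma_i^{-1}}\circ F_{\gamma_i}-\id$. Then $\|\cT(\id)-\id\|\le M_0$.
For small $r$, \eqref{des} shows that
\[
\|\cT h-\cT h'\|\le\tfrac12\|h-h'\|
\]
whenever $\|h-\id\|$ and $\|h'-\id\|$ are at most $2M_0$. So $\cT$ is a
contraction of the ball $\|h-\id\|\le2M_0$ into itself.

By \eqref{b} and \eqref{g}, $\cT$ preserves the closed subset of maps that
equal $g$ where $\mu\ge c_0$. Hence the iterates $\cT^kg$ converge to a fixed
point $h$ in this subset.

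\medskip
{\it Step 4: the fixed point is a conjugacy.} Write
$h^\beta:=\tF_{\beta^{-1}}\circ h\circ F_\beta$ and
\[
M:=\sup\big\{\|h^s(y)-h(y)\|_y:\ s\in S,\ y\ne0,\ y\in B_r,\
F_s(y)\in B_r\big\}.
\]
This number is finite, because $h-\id$ and
$\tF_{s^{-1}}\circ F_s-\id$ are $O(|y|^\ell)$. We must show that $M=0$.

Fix $s$ and $y$ as in the supremum. If $\mu(y)>c$ or $\mu(F_s(y))>c$, then by
\eqref{a} we have $h=g$ at both points, and $h^s(y)=h(y)$ by \eqref{g}.
Otherwise $\chi_0$ vanishes at both points, and $h=\cT h$ gives
\begin{equation}\label{two}
h(y)=\sum_{i\ge1}\chi_i(y)\,h^{\gamma_i}(y),\qquad
h(F_s(y))=\sum_{j\ge1}\chi_j(F_s(y))\,\tF_s\big(h^{\gamma_js}(y)\big).
\end{equation}
Let $i$ and $j$ have nonzero weights in \eqref{two}, and let $(\beta_l)$ be the
path in \eqref{P'}. If $\beta_{l+1}=t\beta_l$ with $t\in S$, then
\[
h^{\beta_{l+1}}(y)-h^{\beta_l}(y)
=\tF_{\beta_l^{-1}}\big(h^t(F_{\beta_l}(y))\big)
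-\tF_{\beta_l^{-1}}\big(h(F_{\beta_l}(y))\big).
\]
Both $F_{\beta_l}(y)$ and $F_{\beta_{l+1}}(y)$ lie in $B_r$. This difference
therefore has length at most $2\|\beta_l^{-1}\|\,M\,|F_{\beta_l}(y)|^\ell$.
Summing over $l$ and using \eqref{P'}, we get
\[
|h^{\gamma_js}(y)-h^{\gamma_i}(y)|\le R:=\tfrac12M|y|^\ell .
\]
Averaging over $i$ shows that the vectors $z_j:=h^{\gamma_js}(y)-h(y)$ satisfy
$|z_j|\le R$. So does their average $\bar z:=\sum_j\chi_j(F_s(y))z_j$.

The Lipschitz constants of $\tF_s-\pi(s)$ and $\tF_{s^{-1}}-\pi(s)^{-1}$ on the
balls in question tend to $0$ with $r$. The second identity in \eqref{two}
therefore gives
\[
h(F_s(y))=\tF_s(h(y))+s\bar z+o(1)R,\qquad\text{and so}\qquad
h^s(y)=h(y)+\bar z+o(1)R .
\]
Here $o(1)$ tends to $0$ with $r$, uniformly in $y$ and $s$. For small $r$ we
conclude that $|h^s(y)-h(y)|\le\frac32R=\frac34M|y|^\ell$. Thus
$M\le\frac34M$, and $M=0$. This proves (iii) and completes the proof of
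Lemma~\ref{key}. \qquad$\Box$

\section{The case of free groups}

An action of the free group on $k$ generators is an arbitrary $k$-tuple of
germs, and \eqref{conj} is then the problem of simultaneous conjugacy.
Geodesics correspond to reduced words. By Proposition~\ref{p1},
Theorem~\ref{t1} applies when no bi-infinite reduced word carries a nonzero
bounded solution of \eqref{lin}. We now show that this condition is necessary
for periodic words.

\begin{theorem}\label{t4}
Let $\Gamma$ be free, and suppose that $\pi(w)$ has an eigenvalue of modulus
$1$ for some $w\ne e$. Then there is a $C^\infty$ action $F$ such that every
$F_\gamma-\pi(\gamma)$ is flat at $0$, but $F$ is not conjugate to $\pi$ by any
homeomorphism germ that is differentiable at $0$ with invertible derivative.
\end{theorem}

{\it Proof.} Let $w=s_\nu\cdots s_1$ be a shortest such word. It is cyclically
reduced, and we may assume that $s_1=a$ is one of the free generators. Let
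$W:=\pi(w)$, and let $\zeta$ be an eigenvalue with $|\zeta|=1$. If $\zeta$ is
real, let $Z_0$ be a pair of opposite eigenvectors. Otherwise let $Z_0$ be an
invariant ellipse centred at $0$, on which $W$ is conjugate to the rotation by
$\arg\zeta$. Put $Z_j:=\pi(s_j\cdots s_1)Z_0$.

For $0<j<\nu$ we have $Z_j\ne Z_0$, since otherwise a shorter word would have
an eigenvalue of modulus $1$. So there is a point $p\in Z_0$ that lies on none
of these $Z_j$. Choose $\epsilon>0$ such that the closed ball $B(p,3\epsilon)$
misses $0$ and these $Z_j$, and such that
\begin{equation}\label{ret}
W^tp\in B(p,3\epsilon)\ \Longrightarrow\ {\rm Re}\,\zeta^t\ge1/2 .
\end{equation}
Let $\chi\ge0$ be a smooth function supported in $B(p,2\epsilon)$ and equal to
$1$ on $B(p,\epsilon)$. Choose a real-linear map $\lambda\colon\R^d\to\C$ and a
vector $\xi$ with $\lambda W=\zeta\lambda$ and $\lambda(\xi)=1$. Let $R$ be so
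large that $B(p,3\epsilon)$ and all the $Z_j$ lie in the annulus
$R^{-1/3}<|y|<R^{1/3}$. With $r_n:=R^{-n}$ put
\[
\phi(y):=y+\sum_{n\ge1}e^{-1/r_n}\chi(y/r_n)\,\xi .
\]
Then $\phi-\id$ is smooth and flat at $0$. Let $F_a:=\pi(a)\circ\phi$, and let
the other generators act linearly.

Suppose that $h\circ\pi(\gamma)=F_\gamma\circ h$ for all $\gamma$, where $h$ is
as in the statement. The derivative $Dh(0)$ commutes with $\pi$, so we may
assume that $h(y)=y+o(|y|)$. Take $r=r_n$ with $n$ large, and let
$y_t:=h(rW^tp)$ for $t\ge0$. Then $y_{t+1}=F_w(y_t)$. The point reached from
$y_t$ after $j$ letters lies within $o(r)$ of $rZ_j$, uniformly in $t$. For
$0<j<\nu$ this point is outside the support of $\phi-\id$. Since $s_\nu\ne
a^{-1}$, only the first letter is affected by $\phi$, and
$y_{t+1}=W\phi(y_t)$. Hence
\[
\zeta^{-t-1}\lambda(y_{t+1})
=\zeta^{-t}\lambda(y_t)+\zeta^{-t}e^{-1/r}\chi(y_t/r).
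\]
By \eqref{ret} the last term has nonnegative real part. This real part is at
least $e^{-1/r}/2$ for infinitely many $t$, because $W^tp$ returns arbitrarily
close to $p$. So $\lambda(y_t)$ is unbounded, which contradicts $|y_t|=O(r)$.
\qquad$\Box$

\medskip
In particular, neither half of the dichotomy can be dropped from
Theorem~\ref{t1}. A rotation of the plane satisfies (D2) but not (D1). The free
group acting on $\R$ by the factors $1/2$ and $1/3$ satisfies (D1), and
Theorem~\ref{t4} applies to the commutator. The same two factors, regarded as a
representation of $\Z^2$, do admit a dichotomy. So the conclusion depends on
the relations of the group, and not only on the matrices.

In the plane, the sufficient and the necessary conditions coincide.

\begin{theorem}\label{t5}
Let $A_1,\dots,A_k\in SL(2,\R)$ and $0<\alpha\le1$. The following are
equivalent.
\begin{itemize}
\item[{\bf(C1)}] Every nontrivial reduced word in $A_1^{\pm1},\dots,A_k^{\pm1}$
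has trace of absolute value greater than $2$.
\item[{\bf(C2)}] Any two $k$-tuples of $C^\infty$ germs with linear parts
$A_1,\dots,A_k$ that are simultaneously formally conjugate are simultaneously
$C^\infty$ conjugate.
\item[{\bf(C3)}] Every $k$-tuple of $C^{1,\alpha}$ germs with these linear
parts is simultaneously linearized by a homeomorphism germ satisfying
{\rm(B1)} and {\rm(B2)}.
\end{itemize}
\end{theorem}

{\it Proof.} If (C1) fails, then Theorem~\ref{t4} shows that (C2) and (C3)
fail. If (C1) holds, then the free group embeds in $PSL(2,\R)$, and all
nontrivial elements of its image are hyperbolic. Such a group is discrete, and
a finitely generated Fuchsian group without parabolic elements is convex
cocompact (\cite[Chapters 8 and 10]{Be}). By Example~1, conditions (G) and (SB)
hold. Proposition~\ref{p1} and Theorems~\ref{t1} and~\ref{t2} now give (C2) and
(C3). \qquad$\Box$

\medskip
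For free groups in higher dimensions we do not know whether (G) is necessary
for (A1). The undecided case is that of bounded solutions which occur only
along non-periodic words.

\end{document}
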